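\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\operatorname{Mat}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\kar}{\operatorname{char}}

\title{An elementary proof of degree bounds for semi-invariants of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Derksen--Makam bound for generators of the ring of semi-invariants of an acyclic quiver. It rests on a dimension count and on the Frobenius map, and it yields a smaller bound.
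\end{abstract}

\maketitle

\section{Introduction}
In \cite{DM}, Derksen and Makam bounded the weights needed to generate the ring of semi-invariants of a quiver without oriented cycles. Their proof combines several substantial theorems. In this paper we prove their bound directly. From invariant theory we use only Hilbert's finiteness theorem and the Reynolds operator.

\subsection{Quivers and their semi-invariants}
Let $K$ be an infinite field, and let $Q=(Q_0,Q_1)$ be a quiver with $n\geq 2$ vertices and no oriented cycles. An arrow $a$ goes from $ta$ to $ha$. We number the vertices $1,\dots,n$ so that $ta<ha$ for all $a$. Fix a dimension vector $\alpha$. As is implicit in \cite{DM}, vertices of dimension $0$ are discarded, so that $\alpha(x)\geq 1$ for all $x$ (see Remark~\ref{sincere}). We write $\|\alpha\|_1=\sum_x\alpha(x)$ and $\|\alpha\|_2^2=\sum_x\alpha(x)^2$.

The group $\GL(\alpha)=\prod_x\GL_{\alpha(x)}$ acts on $\Rep(Q,\alpha)=\prod_a\M_{\alpha(ha),\alpha(ta)}$ by $(g\cdot V)(a)=g(ha)V(a)g(ta)^{-1}$. The invariants of the subgroup $\SL(\alpha)=\prod_x\SL_{\alpha(x)}$ form the ring of semi-invariants $\SI(Q,\alpha)$. A semi-invariant $f$ has \emph{weight} $\sigma\in\Z^n$ if
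\begin{equation}\label{weight}
f(g\cdot V)=\prod_x\det(g(x))^{-\sigma(x)}\,f(V)\qquad\text{for all $g$ and $V$.}
\end{equation}
Since $\GL(\alpha)/\SL(\alpha)$ is a torus, $\SI(Q,\alpha)$ is graded by weight as well as by total degree. The size of a weight is measured by
$$|\sigma|_\alpha=\tfrac12\sum_x|\sigma(x)|\,\alpha(x).$$
For the weight of a nonzero semi-invariant, this agrees with the definition in \cite{DM}. The \emph{null cone} is the common zero set of the homogeneous semi-invariants of positive degree. All the graded pieces commute with extension of scalars, so in the proofs we take $K$ to be algebraically closed.

\subsection{Results}
Put
$$P=\prod_x\alpha(x)\qquad\text{and}\qquad B=\frac n4\,\|\alpha\|_2^2\,P.$$
The next two theorems contain Theorems 1.2 and 1.3 of \cite{DM}, whose bounds appear on the far right.

\begin{theorem}\label{nullcone}
The null cone in $\Rep(Q,\alpha)$ is cut out by homogeneous semi-invariants that have degree at most $(n-1)B$ and nonzero weights $\sigma$ satisfying
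$$|\sigma|_\alpha\leq B\leq\frac{\|\alpha\|_1^{2n}}{4(n-1)^{2n-2}}.$$
\end{theorem}

\begin{theorem}\label{main}
Suppose that $\kar K=0$, and let $r=\dim\SI(Q,\alpha)$ be the Krull dimension. Then $\SI(Q,\alpha)$ has homogeneous generators of degree at most $r(n-1)B$ whose weights $\sigma$ satisfy
$$|\sigma|_\alpha\leq r(n-1)B\leq\frac{3rn^2\|\alpha\|_1^{4n}}{128(n-1)^{4n-4}}.$$
\end{theorem}

We pass from the first theorem to the second by means of the following general fact.

\begin{theorem}\label{linear}
Let $G$ be a reductive group over an algebraically closed field $K$ of characteristic $0$, let $E$ be a finite dimensional rational representation, and let $r=\dim K[E]^G$. If the null cone in $E$ is cut out by homogeneous invariants of degree at most $\gamma$, then $K[E]^G$ is generated in degree at most $r\gamma$.
\end{theorem}

\subsection{Earlier work}
The proof in \cite{DM} has four main inputs:
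\begin{enumerate}
\item the theorem that determinants span the semi-invariants \cite{DW,DZ,SVdB};
\item King's criterion for semistability \cite{King};
\item the null cone bound for matrix semi-invariants \cite{DM1}, which relies on the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS};
\item Derksen's bound $\max\{2,\frac38r\gamma^2\}$ for generators \cite{Derksen}, which relies on the Hochster--Roberts theorem and on Kempf's theorem about the degree of the Hilbert series.
\end{enumerate}
The later extension to positive characteristic \cite{DM2} follows the same route and adds the theory of good filtrations. We use none of these results.

Several of the ideas below are borrowed. We keep the plan of \cite{DM}, which is to treat the null cone first, and to find a small weight by applying Cramer's rule to the dimension vectors of stable factors. Lemma~\ref{semistable} is the easy half of King's criterion. Lemma~\ref{count} is a version, for explicit matrices, of the dimension counts of Schofield \cite{Schofield} and Crawley-Boevey \cite{CB}. Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka \cite[Section~4.2]{BDFHMT} used such a count to obtain effective nonvanishing for the multiples of a fixed weight.

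The idea behind Theorem~\ref{linear} comes from tight closure, namely from the proof of the Brian\c con--Skoda theorem by Hochster and Huneke \cite{HH}. The closest statement is due to Smith \cite[Section~3]{Smith}: in a graded domain of dimension $r$, forms of degree at least $r\gamma$ lie in the tight closure of any ideal that is primary to the irrelevant ideal and generated in degree at most $\gamma$. Theorem~\ref{linear} is the counterpart of this for invariant rings. We have not seen it stated, and we prove it without any tight closure theory.

\subsection{Organization}
Section~\ref{LA} contains a lemma on integer matrices, and Section~\ref{CIT} proves Theorem~\ref{linear}. In Section~\ref{SC} we attach a small weight to each representation outside the null cone. Theorems~\ref{nullcone} and~\ref{main} are proved in Sections~\ref{BNC} and~\ref{BGS}. Section~\ref{RD} eliminates $r$ from the bound.

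\section{A lemma from linear algebra}\label{LA}

\begin{lemma}\label{cramer}
Let $M$ be a matrix of nonnegative integers with $n$ columns, whose column sums are $\alpha(1),\dots,\alpha(n)$. If $M$ has a nonzero kernel, then the kernel contains a nonzero $\tau\in\Z^n$ with $|\tau|_\alpha\leq nP/2$.
\end{lemma}

\begin{proof}
Choose a minimal linearly dependent set $J$ of columns. The submatrix that they form has rank $|J|-1$. Choose $|J|-1$ independent rows of this submatrix. By Cramer's rule, their signed maximal minors give a nonzero vector $\tau\in\ker M$ supported on $J$. The minor $\tau(x)$ omits column $x$, so in absolute value it is at most the product of the other column sums. Thus $|\tau(x)|\,\alpha(x)\leq P$ for every $x$.
\end{proof}

\section{From the null cone to generators}\label{CIT}
We will show that a high power $f^q$ of an invariant of large degree lies in the ideal generated by the $q$-th powers of invariants of small degree. Over a finite field we can then take $q$-th roots.

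\begin{proof}[Proof of Theorem~\ref{linear}]
Write $S=K[E]=K[x_1,\dots,x_l]$ and $R=S^G$. We may assume that $r\geq1$, since otherwise $R=K$. Let $f_1,\dots,f_s$ be a minimal system of homogeneous generators of $R$, and let $f_1,\dots,f_k$ be those of degree at most $\gamma$. The ideal $I=(f_1,\dots,f_k)S$ cuts out the null cone, and the Reynolds operator gives $I\cap R=(f_1,\dots,f_k)R$.

Suppose that some generator $h=f_j$ has degree $D>r\gamma$. Then $j>k$, and $h\notin I$ by minimality. So there is a linear form $\lambda:S\to K$, vanishing in all degrees other than $D$, with $\lambda(I)=0$ and $\lambda(h)=1$.

\smallskip\noindent\emph{Step 1: rewriting monomials.}
For $a\in\Z_{\geq0}^s$, put $f^a=f_1^{a_1}\cdots f_s^{a_s}$. We choose finitely many homogeneous relations of the form
\begin{equation}\label{rule}
f^b=\sum_{a>b}c_af^a,\qquad c_a\in K,
\end{equation}
where $>$ is the lexicographic order.
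\begin{itemize}
\item For each $i>k$, some power of $f_i$ lies in $I\cap R=(f_1,\dots,f_k)R$ by the Nullstellensatz. This gives a relation \eqref{rule} with $b$ supported on $\{i\}$.
\item For each $J\subseteq\{1,\dots,k\}$ with $|J|=r+1$, the $f_i$ with $i\in J$ are algebraically dependent. Solving a homogeneous relation among them for its least monomial gives a relation \eqref{rule} with $b$ supported in $J$.
\end{itemize}
Let $e$ be larger than all entries of these vectors $b$. Let $\Lambda\subset K$ be the subring generated by the $c_a$, the coefficients of the $f_i$, and the values of $\lambda$ on monomials. It is a finitely generated $\Z$-algebra.

Call $a$ \emph{reduced} if $a_i<e$ for all $i>k$, and $a_i\geq e$ for at most $r$ indices $i$. If $a$ is not reduced, then $a-b\in\Z_{\geq0}^s$ for one of the chosen $b$, and \eqref{rule} expresses $f^a$ through monomials with lexicographically larger exponents. There are only finitely many exponents in each degree. Hence every $f^a$ is a $\Lambda$-linear combination of reduced monomials of the same degree.

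Now let $q>e\sum_i\deg f_i$. A reduced monomial $f^a$ with $a_1,\dots,a_k<q$ has degree at most $rq\gamma+e\sum_i\deg f_i<qD$. So every reduced monomial of degree $qD$ is divisible by one of $f_1^q,\dots,f_k^q$. In particular,
\begin{equation}\label{power}
h^q=f_1^qu_1+\dots+f_k^qu_k\qquad\text{with } u_i\in\Lambda[x_1,\dots,x_l].
\end{equation}

\smallskip\noindent\emph{Step 2: taking $q$-th roots.}
Let $F$ be the quotient of $\Lambda$ by a maximal ideal. It is a finite field, because $\Lambda$ is finitely generated over $\Z$. Take $q$ to be a large power of $|F|$, and read \eqref{power} in $F[x_1,\dots,x_l]$. Every $g$ in this ring satisfies $g^q=g(x_1^q,\dots,x_l^q)$. Let $\phi$ be the $F$-linear map that sends $x^{q\nu}$ to $x^\nu$ for $\nu\in\Z_{\geq0}^l$, and kills all other monomials. Then $\phi(g^qu)=g\,\phi(u)$, so \eqref{power} gives
$$h=f_1\phi(u_1)+\dots+f_k\phi(u_k)\qquad\text{in }F[x_1,\dots,x_l].$$
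The form $\lambda$ is defined over $\Lambda$, so it too can be reduced to $F$. Its reduction is $1$ on $h$, and it is $0$ on every $f_ix^\nu$ with $i\leq k$. This is a contradiction.
\end{proof}

\section{Stability and small weights}\label{SC}
For $\sigma\in\R^n$ and a representation $W$ of $Q$, put $\sigma(W)=\sum_x\sigma(x)\dim W(x)$. We call $W$ \emph{$\sigma$-semistable} if $\sigma(W)=0$ and $\sigma(U)\leq0$ for every subrepresentation $U$. We call it \emph{$\sigma$-stable} if, in addition, $\sigma(U)<0$ whenever $0\neq U\neq W$. For us these inequalities are the definitions.

\begin{lemma}\label{semistable}
If $V\in\Rep(Q,\alpha)$ lies outside the null cone, then $V$ is $\sigma$-semistable for some $\sigma\neq0$.
\end{lemma}

\begin{proof}
Choose a homogeneous semi-invariant $f$ of positive degree and of some weight $\sigma$, with $f(V)\neq0$. Acting by the scalar $z^x$ at each vertex $x$ multiplies $V(a)$ by $z^{ha-ta}$, a positive power of $z$. If $\sigma$ were $0$, this would give $f(V)=f(0)=0$. So $\sigma\neq0$.

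Given a subrepresentation $U$, let $g_z\in\GL(\alpha)$ act by $z$ on each $U(x)$ and by $1$ on a chosen complement. The entries of $g_z\cdot V$ are polynomials in $z$. Hence so is $f(g_z\cdot V)=z^{-\sigma(U)}f(V)$, and $\sigma(U)\leq0$. For $U=V$ we have $g_z\cdot V=V$, so $\sigma(V)=0$.
\end{proof}

\begin{proposition}\label{small}
If $V\in\Rep(Q,\alpha)$ lies outside the null cone, then there is a nonzero $\tau\in\Z^n$ with $|\tau|_\alpha\leq nP/2$ such that $V$ has a filtration with $\tau$-stable factors.
\end{proposition}

\begin{proof}
Consider the filtrations $0=V_0\subsetneq\dots\subsetneq V_k=V$ whose factors $W_i=V_i/V_{i-1}$ are all $\sigma$-semistable for a common nonzero $\sigma\in\R^n$. There is one by Lemma~\ref{semistable}. Choose a longest one, together with its $\sigma$. Then the following holds for every nonzero $\rho\in\R^n$:
\begin{equation}\label{star}
\text{if all $W_i$ are $\rho$-semistable, then all $W_i$ are $\rho$-stable.}
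\end{equation}
Indeed, if $0\neq U\subsetneq W_i$ and $\rho(U)=0$, then $U$ and $W_i/U$ are $\rho$-semistable, and we get a longer filtration.

The matrix whose rows are the dimension vectors of the $W_i$ has column sums $\alpha(x)$, and it kills $\sigma$. Lemma~\ref{cramer} gives a nonzero $\tau\in\Z^n$ with $|\tau|_\alpha\leq nP/2$ and $\tau(W_i)=0$ for all $i$. After changing the sign of $\tau$ if necessary, the segment from $\sigma$ to $\tau$ avoids $0$. On this segment, semistability of all $W_i$ is a closed condition and stability of all $W_i$ is an open one, because subrepresentations have only finitely many dimension vectors. The two conditions agree by \eqref{star}, and they hold at $\sigma$. So they hold at $\tau$.
\end{proof}

\section{Cutting out the null cone}\label{BNC}
Let $\sigma\in\Z^n$, and write $\sigma_\pm(x)=\max\{\pm\sigma(x),0\}$. For a representation $W$ of $Q$, consider the linear map
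$$A_t(W):\bigoplus_xW(x)^{\sigma_+(x)}\longrightarrow\bigoplus_yW(y)^{\sigma_-(y)}$$
whose block from the $i$-th copy of $W(x)$ to the $j$-th copy of $W(y)$ is $\sum_pt_{p,i,j}W(p)$. The sum is over all paths $p$ from $x$ to $y$. The coefficients $t=(t_{p,i,j})$ range over a vector space $T$ that does not depend on $W$. If $\sigma(W)=0$, then the source and the target have the same dimension.

\begin{lemma}\label{count}
Let $W$ have dimension vector $w$, with $\sigma(W)=0$. Suppose that the dimension vector $u$ of every subrepresentation $U$ satisfies
\begin{equation}\label{margin}
\sigma(U)+\sum_xu(x)\bigl(w(x)-u(x)\bigr)\leq0.
\end{equation}
Then $A_t(W)$ is invertible for general $t\in T$.
\end{lemma}

\begin{proof}
For $u\neq0$, let $X_u$ be the set of those $v\in\bigoplus_xW(x)^{\sigma_+(x)}$ whose components generate a subrepresentation $U$ of dimension vector $u$. These sets are locally closed, finitely many of them are nonempty, and every nonzero $v$ lies in one of them. Suppose that $X_u$ is nonempty. A point of $X_u$ is obtained by choosing subspaces $U(x)\in\Gr(u(x),W(x))$ and then a vector in $\bigoplus_xU(x)^{\sigma_+(x)}$. Therefore, by \eqref{margin},
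$$\dim X_u\leq\sum_xu(x)\bigl(w(x)-u(x)\bigr)+\sigma_+(U)\leq\sigma_-(U).$$

Fix $v\in X_u$. The space $U(y)$ is spanned by the images of the components of $v$ along the paths ending at $y$, and different blocks of $A_t(W)$ have independent coefficients. So the linear map $t\mapsto A_t(W)v$ has image $\bigoplus_yU(y)^{\sigma_-(y)}$, and its kernel has codimension $\sigma_-(U)$ in $T$. It follows that
$$Z_u=\{(t,v)\in T\times X_u\mid A_t(W)v=0\}$$
has dimension at most $\dim T$. The nonempty fibers of $Z_u\to T$ have positive dimension, since $v$ can be scaled. Hence the image of $Z_u$ is not dense in $T$. For $t$ outside these finitely many images, $A_t(W)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nullcone}]
Let $V$ lie outside the null cone, and take $\tau$ and a filtration as in Proposition~\ref{small}. Put $d=\lfloor\|\alpha\|_2^2/2\rfloor$ and $\sigma=d\tau$. Then $0<|\sigma|_\alpha\leq B$, and $d\geq\|\alpha\|_2^2/4$ because $\|\alpha\|_2^2\geq2$.

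Each factor $W$ of the filtration satisfies \eqref{margin}. For $U=0$ and $U=W$ both terms vanish. For any other $U$ we have $\sigma(U)\leq-d$ by stability, while the sum is at most $\|\alpha\|_2^2/4$. By Lemma~\ref{count}, there is a $t$ for which $A_t(W)$ is invertible for all factors $W$. The map $A_t(V)$ is block triangular with these maps on the diagonal, so $\det A_t(V)\neq0$.

The function $\det A_t(-)$ on $\Rep(Q,\alpha)$ satisfies \eqref{weight}, so it is a semi-invariant of weight $\sigma$. It is a determinant of size $|\sigma|_\alpha$, and the paths that occur in it have lengths between $1$ and $n-1$. Its homogeneous components therefore have positive degrees at most $(n-1)B$. One of them is nonzero at $V$.

It remains to estimate $B$. Put $N=\|\alpha\|_1\geq n$ and $C=\frac N2\bigl(\frac N{n-1}\bigr)^{n-1}\geq1$. The inequality of arithmetic and geometric means and Bernoulli's inequality give, respectively,
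\begin{equation}\label{compare}
\frac{nP}2\leq\frac N2\Bigl(\frac Nn\Bigr)^{n-1}\leq C
\qquad\text{and}\qquad
\frac{\|\alpha\|_2^2}2\leq\frac N2(N-n+1)\leq C.
\end{equation}
Thus $B\leq C^2=N^{2n}/\bigl(4(n-1)^{2n-2}\bigr)$.
\end{proof}

\section{Generators of the ring of semi-invariants}\label{BGS}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{nullcone} and~\ref{linear}, the ring $\SI(Q,\alpha)$ is generated by homogeneous elements of degree at most $r(n-1)B$. We may take each of them to have a weight.

If $f\neq0$ has weight $\sigma$ and degree $D$, then $|\sigma|_\alpha\leq D$. To see this, view the characters of the diagonal torus of $\GL(\alpha)$ as vectors in $\Z^N$. Each coordinate on $\Rep(Q,\alpha)$ has a character of $\ell^1$-norm $2$. Each monomial of $f$ is a product of $D$ coordinates, and its character has $\ell^1$-norm $2|\sigma|_\alpha$. The triangle inequality gives the claim.

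Finally, since $n-1\leq\frac38n^2$ and $B\leq C^2\leq C^4$, we have
\[
r(n-1)B\leq\frac38\,rn^2C^4=\frac{3rn^2\|\alpha\|_1^{4n}}{128(n-1)^{4n-4}}.\qedhere
\]
\end{proof}

\begin{remark}\label{sincere}
Vertices of dimension $0$ do not affect the ring, and they must not be counted in $n$ if the bound of \cite{DM} is to hold. For example, take $\alpha=(1,1,0,0)$ and a single arrow $1\to2$. Then $\SI(Q,\alpha)$ is a polynomial ring on one generator with $|\sigma|_\alpha=1$, whereas the formula with $n=4$ gives a number less than $1$.
\end{remark}

\section{A bound that does not involve $r$}\label{RD}
As in \cite{DM}, one can eliminate $r$ with Weyl's polarization theorem (see \cite[Theorem~0.1]{DKW}). It states that for $G$-modules $E$ and $E'$ in characteristic $0$ and $m\geq\dim E$, the ring $K[E'\oplus E^m]^G$ is generated by the polarizations of generators of $K[E'\oplus E^{\dim E}]^G$. This recovers \cite[Corollary~1.4]{DM}.

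\begin{corollary}
If $\kar K=0$, then $\SI(Q,\alpha)$ has generators whose weights $\sigma$ satisfy
$$|\sigma|_\alpha\leq(n-1)B\sum_{x<y}\alpha(x)^2\alpha(y)^2\leq\frac3{256}\bigl(\|\alpha\|_1^2-\|\alpha\|_2^2\bigr)\frac{n^2\|\alpha\|_1^{4n}}{(n-1)^{4n-4}}.$$
\end{corollary}

\begin{proof}
Polarization preserves weights, so we may assume that there are at most $\alpha(x)\alpha(y)$ arrows from $x$ to $y$. Then $r\leq\dim\Rep(Q,\alpha)\leq\sum_{x<y}\alpha(x)^2\alpha(y)^2$, and Theorem~\ref{main} gives the first inequality. By \eqref{compare} we have $\alpha(x)\alpha(y)\leq P\leq C$ for $x<y$, so the sum is at most $\frac C2(\|\alpha\|_1^2-\|\alpha\|_2^2)$. The second inequality now follows from $(n-1)BC\leq\frac38n^2C^4$.
\end{proof}

\end{document}
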